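\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\def\SS{{\mathcal S}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Decay for the fractional Fokker-Planck equation]{A short proof of exponential decay for the fractional Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Tristani's theorem: solutions of $\partial_t f=-(-\Delta)^{\alpha/2}f+\mathrm{div}(xf)$ converge exponentially fast to equilibrium in $L^1(\langle x\rangle^k)$ for $0<k<\alpha<2$. The proof yields the optimal rate $\min(1,k)$. It needs no spectral theory, no entropy or Harris-type argument, and no pointwise bound on the fractional heat kernel. Instead, we write the steady state as a Schwartz function convolved with an exponential series in the algebra $L^1(\langle x\rangle^k)$.
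\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020):} 35Q84 Fokker-Planck equations; 35B40 Asymptotic behavior of solutions; 35R11 Fractional partial differential equations.

\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Model and main result}

Fix $d\ge1$ and $\alpha\in(0,2)$. The fractional Fokker-Planck equation reads
\begin{equation}\label{eq:FP}
\partial_t f=I[f]+\mathrm{div}(xf)\quad\text{in }\R^d,\qquad f(0)=f_0,
\end{equation}
where $I=-(-\Delta)^{\alpha/2}$ (see Section~\ref{sec:prelim}). Let $\mu$ be its steady state of mass $1$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $\langle g\rangle=\int_{\R^d}g$, and $\|g\|_{L^p(w)}=\|gw\|_{L^p}$ for a weight $w$.

The main theorem of Tristani~\cite{T} involves a decay rate in the space $E:=L^2(\langle x\rangle^{(d+\alpha)/2})$. This is a number $\lambda>0$ such that, for some constant $C$,
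\begin{equation}\label{eq:lambda}
\forall\, t\ge0,\quad \|f(t)-\mu\langle f_0\rangle\|_E\le Ce^{-\lambda t}\|f_0-\mu\langle f_0\rangle\|_E
\end{equation}
for all nonnegative $f_0$ for which the right-hand side is finite. Her theorem is the last assertion of the following statement.

\begin{theo}\label{th:main}
Let $k\in(0,\alpha)$ and $\kappa:=\min(1,k)$. There is a constant $C=C(d,\alpha,k)$ such that, for every $f_0\in L^1(\langle x\rangle^k)$, the solution of~\eqref{eq:FP} satisfies
\begin{equation}\label{eq:main}
\forall\, t\ge0,\quad \|f(t)-\mu\langle f_0\rangle\|_{L^1(\langle x\rangle^k)}\le Ce^{-\kappa t}\|f_0-\mu\langle f_0\rangle\|_{L^1(\langle x\rangle^k)}.
\end{equation}
Moreover, if $\lambda$ satisfies~\eqref{eq:lambda}, then $\min(\lambda,k)\le\kappa$. In particular, \eqref{eq:main} holds with $e^{at}$ in place of $e^{-\kappa t}$ for every $a\in(-\min(\lambda,k),0)$.
\end{theo}

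The exponent $\kappa$ cannot be improved, see Remark~\ref{rem:sharp}.

\subsection{Known results}

Entropy methods for L\'evy-Fokker-Planck equations were developed by Biler and Karch~\cite{BK} and by Gentil and Imbert~\cite{GI}, and \eqref{eq:lambda} comes from the latter paper. Tristani~\cite{T} transfers this decay to $L^1(\langle x\rangle^k)$ with the enlargement theorem of Gualdani, Mischler and Mouhot~\cite{GMM}. This requires a splitting of the generator, dissipativity estimates in two spaces, and a regularization estimate based on a fractional Nash inequality. The approach is pursued in~\cite{MT}.

A second approach combines a Lyapunov function with a lower bound on solutions, as in Harris's theorem. Lafleche~\cite{L} applies it to general confining forces, with $k<\min(1,\alpha)$, and Tassi~\cite{Ta} to nonsingular approximations of~\eqref{eq:FP}. It does not identify the rate. For Ornstein-Uhlenbeck processes with L\'evy noise, Wang~\cite{W} obtains exponential convergence in unweighted total variation by coupling.

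The works closest to ours use the fact that \eqref{eq:FP} is the fractional heat equation in self-similar variables. From the representation formula, V\'azquez~\cite{V} deduces the rate $e^{-t}$ in unweighted spaces for data with a first moment. Ishige, Kawakami and Kobayashi~\cite{IKK}, and then Ishige, Kawakami and Michihisa~\cite[Theorem~1.1]{IKM} with a simpler proof, obtain asymptotic expansions for the fractional heat equation in weighted $L^1$ spaces. Estimate~\eqref{eq:main} can be derived from these expansions by a change of variables, so we do not claim the rate $\kappa$ as new. This is the shortest earlier route to~\eqref{eq:main} that we know. It rests on the pointwise bounds
\begin{equation}\label{eq:pointwise}
|\partial^\beta\mu(x)|\le C_\beta\langle x\rangle^{-d-\alpha-|\beta|},
\end{equation}
which need a separate and finer analysis (see~\cite{BG,BJ}), and on estimates of Taylor remainders in several regions of space.

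\subsection{Method of proof and outline of the paper}

We also start from the representation formula. The simplification is that both \eqref{eq:pointwise} and the decomposition into regions can be dropped, because $L^1(\langle x\rangle^k)$ is a Banach algebra under convolution. The proof has two steps.
\begin{itemize}
\item Up to a constant, the tail $J$ of the kernel $|z|^{-d-\alpha}$ satisfies $\mu=\sum_n\phi*J^{*n}/n!$ with $\phi$ a Schwartz function. Since $J$ belongs to the algebra when $k<\alpha$, so do $\mu$ and $\nabla\mu$.
\item The solution is a dilate of $\mu$ convolved with the initial datum shrunk by the factor $e^{-t}$. If the datum has mass zero, the mean value inequality gains a factor $e^{-\kappa t}$.
\end{itemize}

The individual devices are classical. The first step is the separation of small and large jumps of a L\'evy process, which Schilling, Sztonyk and Wang~\cite{SSW} use for unweighted gradient estimates. Summing the large jumps against a submultiplicative weight is the standard way to bound moments of infinitely divisible laws~\cite[Theorem~25.3]{S}. The use of the zero mass in the second step is as in~\cite{DZ,V,IKM}. Our contribution is to combine them into a proof of the full theorem that relies only on elementary properties of the Fourier transform. None of the results quoted above is used.

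Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:steady} contains the first step and the representation formula. Section~\ref{sec:L1} contains the second step, the comparison with $\lambda$ and the conclusion.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The fractional Laplacian}

Let $K(z):=|z|^{-d-\alpha}$ and $\widehat g(\xi):=\int e^{-ix\cdot\xi}g(x)\,dx$. For $\varphi\in\SS(\R^d)$,
$$
I[\varphi](x):=\frac12\int_{\R^d}\big(\varphi(x+z)+\varphi(x-z)-2\varphi(x)\big)K(z)\,dz .
$$
This is the normalization of~\cite{T}. Multiplying $K$ by a positive constant would change nothing below. By rotation invariance and homogeneity, there is $c>0$ such that
\begin{equation}\label{eq:symbol}
\int_{\R^d}\big(1-\cos(z\cdot\xi)\big)K(z)\,dz=c|\xi|^\alpha ,
\end{equation}
so $I$ is the Fourier multiplier with symbol $-c|\xi|^\alpha$.

A \emph{solution} of~\eqref{eq:FP} is a function $f\in C([0,\infty);L^1(\R^d))$ with $f(0)=f_0$ such that
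$$
\forall\,\varphi\in\SS(\R^d),\quad \frac{d}{dt}\int f\varphi=\int f\,\big(I[\varphi]-x\cdot\nabla\varphi\big).
$$
This class contains the semigroup solutions considered in~\cite{T}.

\subsection{The weighted space}

Fix $k\in(0,\alpha)$ and set
$$
m(x):=(1+|x|)^k,\qquad \|g\|:=\int_{\R^d}|g|\,m .
$$
Since $\langle x\rangle^k\le m(x)\le2^{k/2}\langle x\rangle^k$, it is enough to prove~\eqref{eq:main} for the norm $\|\cdot\|$. Let $\tau_hg(x):=g(x-h)$ and $D_rg(x):=r^{-d}g(x/r)$, so that $\widehat{D_rg}(\xi)=\widehat g(r\xi)$. The inequalities $m(x+y)\le m(x)m(y)$ and $m(rx)\le m(x)$ for $0<r\le1$ give
\begin{equation}\label{eq:algebra}
\|p*g\|\le\|p\|\,\|g\|,\qquad \|\tau_hg\|\le m(h)\|g\|,\qquad \|D_rg\|\le\|g\|\quad(0<r\le1).
\end{equation}
For $p\in C^1(\R^d)$ we also write
$$
N(p):=\max\big(2\|p\|,\|\nabla p\|\big).
$$

\section{The steady state and the semigroup}
\label{sec:steady}

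\subsection{Splitting of the symbol}

We define $\mu$ by
$$
\widehat\mu(\xi)=e^{-c|\xi|^\alpha/\alpha}.
$$
It is a smooth real function, because $\widehat\mu$ is real, even and rapidly decreasing. The next lemma replaces~\eqref{eq:pointwise}.

\begin{lem}\label{lem:mu}
We have $N(\mu)<\infty$.
\end{lem}

\begin{proof}
Let $J:=\alpha^{-1}K\,\mathbf 1_{\{|z|>1\}}$. Since $k<\alpha$, we have $\|J\|<\infty$. By~\eqref{eq:symbol}, and because $J$ is even,
$$
\psi(\xi):=\frac c\alpha|\xi|^\alpha+\widehat J(\xi)
=\langle J\rangle+\frac1\alpha\int_{|z|\le1}\big(1-\cos(z\cdot\xi)\big)K(z)\,dz .
$$
For $|z|\le1$, the function $1-\cos(z\cdot\xi)$ and all its partial derivatives in $\xi$ are bounded by $|z|^2\langle\xi\rangle^2$, and $|z|^2K(z)$ is integrable on the unit ball. The second expression therefore shows that $\psi$ is smooth, with all derivatives $O(\langle\xi\rangle^2)$. The first one shows that $\psi(\xi)\ge c|\xi|^\alpha/\alpha-\langle J\rangle$. Hence $e^{-\psi}$ is a Schwartz function, and $e^{-\psi}=\widehat\phi$ for some $\phi\in\SS(\R^d)$.

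The identity $\widehat\mu=\widehat\phi\,e^{\widehat J}$ now means that
$$
\mu=\sum_{n\ge0}\frac{\phi*J^{*n}}{n!},\qquad \nabla\mu=\sum_{n\ge0}\frac{\nabla\phi*J^{*n}}{n!},
$$
where $J^{*0}=\delta_0$ and both series converge absolutely in $L^1(m)$ by~\eqref{eq:algebra}. Thus $N(\mu)\le e^{\|J\|}N(\phi)$.
\end{proof}

In particular, $\mu$ is integrable and $\langle\mu\rangle=\widehat\mu(0)=1$.

\subsection{Representation of solutions}

For $t>0$ we set
\begin{equation}\label{eq:rsigma}
r:=e^{-t},\qquad \sigma:=(1-e^{-\alpha t})^{1/\alpha},\qquad\text{so that}\qquad r^\alpha+\sigma^\alpha=1 .
\end{equation}
The following Mehler-type formula is well known (see for instance~\cite{W,Ta}). We recall its proof.

\begin{lem}\label{lem:formula}
For $f_0\in L^1(\R^d)$, the unique solution of~\eqref{eq:FP} is
$$
f(t)=S_tf_0:=D_\sigma\mu*D_rf_0 .
$$
Moreover, $S_t\mu=\mu$.
\end{lem}

\begin{proof}
If $f$ is a solution, then $\widehat f$ is continuous in $(t,\xi)$. Testing with $\varphi=\widehat\chi$, $\chi\in C_c^\infty(\R^d)$, gives
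$$
\partial_t\widehat f+\xi\cdot\nabla\widehat f=-c|\xi|^\alpha\widehat f
$$
in the sense of distributions. So $u(t,\eta):=\widehat f(t,e^t\eta)$ solves $\partial_tu=-c\,e^{\alpha t}|\eta|^\alpha u$. As $u$ is continuous, this ordinary differential equation holds for each $\eta$. Integrating it and taking $\eta=r\xi$, we find
\begin{equation}\label{eq:fourier}
\widehat f(t,\xi)=\widehat\mu(\sigma\xi)\,\widehat{f_0}(r\xi),
\end{equation}
which is the announced formula. Conversely, $S_tf_0=\int\mu(z)\,\tau_{\sigma z}D_rf_0\,dz$ is continuous in $t\ge0$ with values in $L^1$, by dominated convergence, and the same computation read backwards shows that it is a solution. Finally, $\widehat\mu(\sigma\xi)\widehat\mu(r\xi)=\widehat\mu(\xi)$ by~\eqref{eq:rsigma}.
\end{proof}

\section{Semigroup decay in $L^1(\langle x\rangle^k)$}
\label{sec:L1}

\subsection{Convolution with a function of mass zero}

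\begin{lem}\label{lem:zero}
Let $p\in C^1(\R^d)$ with $N(p)<\infty$, and let $g\in L^1(m)$ with $\langle g\rangle=0$. Then, for $0<r\le1$,
$$
\|p*D_rg\|\le2N(p)\,r^\kappa\,\|g\| .
$$
\end{lem}

\begin{proof}
By~\eqref{eq:algebra}, $\|\tau_hp-p\|\le2m(h)\|p\|$. Writing $\tau_hp-p=-\int_0^1h\cdot\tau_{sh}\nabla p\,ds$, we also get $\|\tau_hp-p\|\le|h|\,m(h)\|\nabla p\|$. Since $\kappa\le1$, we have $\min(1,u)\le\frac{2u}{1+u}\le2\big(\frac u{1+u}\big)^\kappa$ for $u\ge0$. Hence
$$
\|\tau_hp-p\|\le N(p)\min(1,|h|)\,m(h)\le2N(p)\,|h|^\kappa(1+|h|)^{k-\kappa}.
$$
For $h=ry$, the right-hand side is at most $2N(p)\,r^\kappa m(y)$, because $\kappa\le k$ and $r\le1$. It remains to integrate against $|g(y)|$, since $\langle g\rangle=0$ gives
$$
p*D_rg=\int_{\R^d}(\tau_{ry}p-p)\,g(y)\,dy. \qedhere
$$
\end{proof}

\subsection{Comparison with the rate in $L^2$}

The next lemma plays no part in the proof of~\eqref{eq:main}. It only serves to check that \eqref{eq:main} covers the whole range of rates in~\cite{T}.

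\begin{lem}\label{lem:lambda}
If $\lambda$ satisfies~\eqref{eq:lambda}, then $\lambda\le1$.
\end{lem}

\begin{proof}
We first recall why $\mu\ge0$. With $J_\varepsilon:=\alpha^{-1}K\,\mathbf 1_{\{|z|>\varepsilon\}}$, the probability measure $e^{-\langle J_\varepsilon\rangle}\sum_nJ_\varepsilon^{*n}/n!$ has Fourier transform $\exp(\widehat{J_\varepsilon}-\langle J_\varepsilon\rangle)$. By~\eqref{eq:symbol}, this tends pointwise and boundedly to $\widehat\mu$ as $\varepsilon\to0$. So $\mu$ is a limit in $\SS'(\R^d)$ of nonnegative measures.

As $\mu$ is continuous and not identically zero, we can choose a nonzero $\theta\in C_c^\infty(\R^d)$ with $\theta\ge0$ and $|\partial_1\theta|\le\mu$. Then $f_0:=\mu+\partial_1\theta$ is nonnegative, has mass $1$, and $f_0-\mu\in E$. Let $e_1$ be the first basis vector. By Lemma~\ref{lem:formula},
\begin{equation}\label{eq:lower}
e^t\|f(t)-\mu\|_{L^1}\ge e^t\,\big|\widehat{S_t\partial_1\theta}(e_1)\big|
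=\widehat\mu(\sigma e_1)\,|\widehat\theta(re_1)|\xrightarrow[t\to\infty]{}\widehat\mu(e_1)\langle\theta\rangle>0 .
\end{equation}
By the Cauchy-Schwarz inequality, $E$ embeds continuously in $L^1$. Hence \eqref{eq:lambda} forces $\lambda\le1$.
\end{proof}

\subsection{Proof of the main result}

Let $f_0\in L^1(m)$ and $g:=f_0-\mu\langle f_0\rangle$. By Lemma~\ref{lem:mu}, $g\in L^1(m)$ and $\langle g\rangle=0$. By Lemma~\ref{lem:formula}, for $t>0$,
$$
f(t)-\mu\langle f_0\rangle=S_tg=D_\sigma\mu*D_rg .
$$
Since $\nabla D_\sigma\mu=\sigma^{-1}D_\sigma\nabla\mu$, we have $N(D_\sigma\mu)\le N(\mu)/\sigma$. Lemma~\ref{lem:zero} and \eqref{eq:algebra} give respectively
$$
\|S_tg\|\le\frac{2N(\mu)}{\sigma}\,r^\kappa\|g\|
\qquad\text{and}\qquad
\|S_tg\|\le\|\mu\|\,\|g\|\le\frac{2N(\mu)}{r}\,r^\kappa\|g\| .
$$
By~\eqref{eq:rsigma}, one of $\sigma$ and $r$ is at least $2^{-1/\alpha}$. Therefore
$$
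\|f(t)-\mu\langle f_0\rangle\|\le2^{1+1/\alpha}N(\mu)\,e^{-\kappa t}\,\|f_0-\mu\langle f_0\rangle\| .
$$
This also holds at $t=0$, as $N(\mu)\ge2$, and \eqref{eq:main} follows. By Lemma~\ref{lem:lambda}, $\min(\lambda,k)\le\kappa$. So $e^{-\kappa t}\le e^{at}$ for all $a>-\min(\lambda,k)$ and $t\ge0$, and Theorem~\ref{th:main} is proved. \qed

\begin{rem}\label{rem:sharp}
Estimate~\eqref{eq:main} fails for every exponent larger than $\kappa$. For $k\ge1$, this follows from~\eqref{eq:lower}. For $k<1$, keep the same $\theta$ and, given $t$, take $g:=\tau_y\theta-\theta$ with $y:=\pi e^te_1$. Then $\langle g\rangle=0$ and $\|g\|\le2(1+\pi)^ke^{kt}\|\theta\|$, whereas \eqref{eq:fourier} gives
$$
\|S_tg\|\ge\big|\widehat{S_tg}(e_1)\big|=2\,\widehat\mu(\sigma e_1)\,|\widehat\theta(re_1)|\xrightarrow[t\to\infty]{}2\,\widehat\mu(e_1)\langle\theta\rangle>0 .
$$
\end{rem}

\end{document}
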